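\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bfseries\itshape [#1]}.}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inequalities {\itshape \`a la} Fr\"olicher and fundamental groups}
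\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what equality in the inequalities {\itshape \`a la} Fr\"olicher implies for the fundamental group of a compact complex manifold. Equality for the Bott-Chern and Aeppli numbers in degrees one and two, and in particular the $\del\delbar$-Lemma, forces the group to be an extension of a K\"ahler orbifold group by a finitely generated group, and to have the Malcev completion of a K\"ahler group. When the first Betti number is positive, Gromov's theorem on K\"ahler groups holds as well. In contrast, every finitely presented group is the fundamental group of a threefold with equality in the classical Fr\"olicher inequality. As an application, we determine which closed orientable three-manifold groups are fundamental groups of manifolds satisfying the $\del\delbar$-Lemma.
\end{abstract}

\maketitle

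\section*{Introduction}

On a compact complex manifold $X$, the Betti numbers are bounded by the Hodge numbers, \cite{frolicher}, and also by the dimensions of the Bott-Chern and Aeppli cohomologies. More precisely, D. Angella and A. Tomassini proved in \cite{at-inv, at} that
$$ \sum_{p+q=k}\left(h^{p,q}_{BC}+h^{p,q}_{A}\right) \;\geq\; 2\sum_{p+q=k}h^{p,q}_{\delbar} \;\geq\; 2\,b_k \;, $$
and that the numbers
$$ \Delta^k(X) \;:=\; \sum_{p+q=k}\left(h^{p,q}_{BC}+h^{p,q}_{A}\right)-2\,b_k $$
all vanish if and only if $X$ satisfies the \emph{$\del\delbar$-Lemma}. Equality in the second inequality for every $k$ is the weaker condition that the Fr\"olicher spectral sequence degenerates at the first level.

The $\del\delbar$-Lemma owes much of its interest to its topological consequences. P. Deligne, Ph.~A. Griffiths, J. Morgan, and D.~P. Sullivan showed that it implies formality, \cite{dgms}. For the fundamental group, this yields $1$-formality, to be added to the evenness of $b_1$. Much more is known about \emph{K\"ahler groups}, namely, fundamental groups of compact K\"ahler manifolds, see \cite{abckt}. For example, M. Gromov proved that a K\"ahler group with positive first $\ell^2$-Betti number is commensurable to a surface group, \cite{gromov}. Results of this kind are usually proven by harmonic theory on covering spaces, and so they use the metric. A manifold satisfying the $\del\delbar$-Lemma comes with no preferred metric, and its submanifolds and modifications need not satisfy the Lemma, as recently shown by W. Liu and S. Rao, \cite{liu-rao}. At the other extreme, C.~H. Taubes realized every finitely presented group as the fundamental group of a compact complex threefold, \cite{taubes}.

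\medskip

In this paper, we locate the two equality cases between these extremes. The first result shows that the nilpotent part of the fundamental group is K\"ahler, under a numerical hypothesis much weaker than the $\del\delbar$-Lemma.

\smallskip
\noindent{\bfseries Theorem 1 (see Theorem \ref{thm:reduction}).\ }{\itshape
Let $X$ be a compact complex manifold with $\Delta^1(X)=\Delta^2(X)=0$ or, more generally, with $h^{0,1}_{BC}=h^{0,1}_A$. Then there are a compact K\"ahler manifold $Y$, an orbifold divisor $\D$ on $Y$ with simple normal crossings, and an exact sequence
$$ 1\to N\to \pi_1(X)\to\pi_1(Y,\D)\to 1 $$
with $N$ finitely generated, such that $\pi_1(X)\to\pi_1(Y)$ induces an isomorphism of Malcev completions.}
\smallskip

In particular, a residually torsion-free nilpotent group is the fundamental group of a manifold satisfying the $\del\delbar$-Lemma if and only if it is a K\"ahler group. The second result gives restrictions that rational homotopy theory does not detect.

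\smallskip
\noindent{\bfseries Theorem 2 (see Theorem \ref{thm:fibring} and Corollary \ref{cor:gromov}).\ }{\itshape
Let $X$ be a compact complex manifold with $\Delta^2(X)=0$ and $b_1(X)>0$. Then $\pi_1(X)$ surjects, with finitely generated kernel, either onto $\Z$ or onto the orbifold fundamental group of a compact curve of positive genus. Consequently, $\pi_1(X)$ has one end, and, if its first $\ell^2$-Betti number is positive, it is an extension of a cocompact Fuchsian group by a finite group.}
\smallskip

None of these restrictions follows from equality in the classical Fr\"olicher inequality.

\smallskip
\noindent{\bfseries Theorem 3 (see Theorem \ref{thm:realization}).\ }{\itshape
Every finitely presented group is the fundamental group of a compact complex threefold whose Fr\"olicher spectral sequence degenerates at the first level. If the group is the fundamental group of a finite $\Q$-acyclic $2$-complex, then the threefold can be chosen to satisfy the $\del\delbar$-Lemma.}
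\smallskip

The last assertion shows that the hypothesis $b_1>0$ is needed in Theorem 2. It also lets us answer, for the $\del\delbar$-Lemma, the question of S.~K. Donaldson and W.~M. Goldman on three-manifold groups. In the K\"ahler case, A. Dimca and A.~I. Suciu proved that only finite groups occur, \cite{dimca-suciu}.

\smallskip
\noindent{\bfseries Theorem 4 (see Theorem \ref{thm:three}).\ }{\itshape
The fundamental group of a closed orientable three-manifold is the fundamental group of a compact complex manifold satisfying the $\del\delbar$-Lemma if and only if its first Betti number is zero.}
\smallskip

These results fall short of a description of all fundamental groups of manifolds satisfying the $\del\delbar$-Lemma: we do not determine which extensions as in Theorem 1 occur.

\medskip

The proofs draw on the following earlier work. The Albanese map of manifolds satisfying the $\del\delbar$-Lemma was studied in \cite{acrt}. For K\"ahler manifolds, F. Campana showed that the Albanese image determines the Malcev completion, \cite{campana-nilp}. What makes this principle available here is Proposition \ref{prop:injective}, which replaces the K\"ahler class by the maximum principle. The proof of Theorem 2 adapts C. Simpson's study of the leaves of a holomorphic $1$-form, \cite{simpson}, whose consequences for K\"ahler groups are due to T. Delzant, \cite{delzant}, and to S. Friedl and S. Vidussi, \cite{friedl-vidussi}. Theorem 3 follows the strategy of D. Panov and A. Petrunin, \cite{panov-petrunin}, who resolve twistor spaces of hyperbolic four-orbifolds. The use of three-orbifolds with cone points over $\R\mathbb{P}^2$ also comes from their paper, where it is partly attributed to I. Aitchison. We work instead with the geometry $\HH^3\times S^1$: when the circle is short, the analytic condition for degeneration found by M.~G. Eastwood and M.~A. Singer, \cite{eastwood-singer}, always holds.

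\section{Preliminaries and notation}

All manifolds are connected, and cohomology has complex coefficients unless otherwise stated.

\subsection{Cohomologies in degree one}

Let $X$ be a compact complex manifold, and let $V$ be the space of $\de$-closed holomorphic $1$-forms on $X$. Then $H^{0,1}_{BC}(X)=\overline V$. Since pluriharmonic functions on $X$ are constant, the natural maps
$$ V\oplus\overline V\to H^1(X) \qquad\text{ and }\qquad H^{0,1}_{BC}(X)\to H^{0,1}_A(X) $$
are injective. We consider the conditions that they are bijective, namely,
\begin{gather}
b_1 \;=\; 2\,h^{0,1}_{BC}\;, \tag{P}\label{eq:P}\\
h^{0,1}_{BC} \;=\; h^{0,1}_A\;. \tag{A}\label{eq:A}
\end{gather}
Both are bimeromorphic invariants, by the blow-up formula and weak factorization, \cite{stelzig}.

\begin{lemma}\label{lemma:degree-one}
Let $X$ be a compact complex manifold.
\begin{enumerate}
\item\label{item:one-1} If \eqref{eq:A} holds, and $\theta$ is a $1$-form such that $\del\delbar\theta=0$, then $\theta=\alpha+\bar\beta+\del u+\delbar v$ for some $\alpha,\beta\in V$ and some smooth functions $u$ and $v$.
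\item\label{item:one-2} Condition \eqref{eq:A} implies \eqref{eq:P}.
\item\label{item:one-3} If $\Delta^2(X)=0$, then \eqref{eq:P} holds. If also $\Delta^1(X)=0$, then \eqref{eq:A} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion \eqref{item:one-1} restates the surjectivity of $H^{0,1}_{BC}\to H^{0,1}_A$ and of its conjugate.

A closed $1$-form $\theta$ is $\del\delbar$-closed. Writing it as in \eqref{item:one-1}, we get $0=\de\theta=\del\delbar(v-u)$. So $v-u$ is constant and $\theta=\alpha+\bar\beta+\de u$. This proves \eqref{item:one-2}.

By the dimension formula in the proof of \cite[Theorem 2.4]{at} and by the Fr\"olicher inequality, $\Delta^2(X)$ is at least the dimension of the degree two part of $(\imm\del\cap\imm\delbar)/\imm\del\delbar$. Suppose that $\Delta^2(X)=0$, and let $\theta$ be a closed $1$-form. Then $\del\theta=-\delbar\theta=\del\delbar u$ for some function $u$, and $\theta-\de u\in V\oplus\overline V$. So \eqref{eq:P} holds. Finally, $\Delta^1=2\,h^{0,1}_{BC}+2\,h^{0,1}_A-2\,b_1$, which equals $2\,(h^{0,1}_A-h^{0,1}_{BC})$ under \eqref{eq:P}.
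\end{proof}

Under \eqref{eq:P}, the image of $H_1(X;\Z)$ in $V^*$ is a lattice. Let $A$ be the quotient torus. Integration defines the holomorphic \emph{Albanese map} $a\colon X\to A$, and $a^*\colon H^1(A)\to H^1(X)$ is an isomorphism.

\subsection{The Hodge filtration}

Let $F^\bullet$ be the Hodge filtration on $H^\bullet(X)$. We call a class of degree $k$ \emph{pure} if it lies in $F^p\cap\overline F^{k-p}$ for some $p$. The filtrations can also be computed with currents. Hence pure classes are preserved by cup products, and by pull-back and push-forward along holomorphic maps of compact manifolds.

\begin{lemma}\label{lemma:pure}
Let $X$ be a compact complex manifold whose Fr\"olicher spectral sequence degenerates at the first level. If $H^\bullet(X)$ is spanned by pure classes, then $X$ satisfies the $\del\delbar$-Lemma.
\end{lemma}

\begin{proof}
Let $n=\dim_\C X$. By hypothesis, $F^p+\overline F^{k-p+1}=H^k(X)$ for all $p$ and $k$. For reasons of type, $F^p\cap\overline F^{k-p+1}\subseteq H^k(X)$ is orthogonal to $F^{n-p+1}+\overline F^{n-k+p}=H^{2n-k}(X)$. So it vanishes by Poincar\'e duality. Degeneration, together with $H^k=F^p\oplus\overline F^{k-p+1}$, is equivalent to the $\del\delbar$-Lemma, \cite[5.21]{dgms}.
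\end{proof}

\subsection{Fibrations and fundamental groups}

Let $D=\bigcup_i D_i$ be a simple normal crossing divisor in a compact complex manifold $Y$, and let $m_i$ be positive integers. Set $\D:=\sum_i(1-1/m_i)\,D_i$. The group $\pi_1(Y,\D)$ is the quotient of $\pi_1(Y\setminus D)$ by the normal subgroup generated by the elements $\gamma_i^{m_i}$, where $\gamma_i$ is a meridian of $D_i$. We recall the following fact, see \cite{campana-orb}.

\begin{lemma}\label{lemma:sequence}
Let $f\colon X'\to Y$ be a surjective holomorphic map of compact complex manifolds with connected fibres, which is a submersion over $Y\setminus D$, with general fibre $X'_y$. Suppose that some modification $\mu\colon X'\to X$ onto a manifold contracts every prime divisor whose image in $Y$ has codimension at least two. Let $m_i$ be the greatest common divisor of the multiplicities in $f^*D_i$ of the components dominating $D_i$. Then the sequence
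$$ \pi_1(X'_y)\to\pi_1(X')\to\pi_1(Y,\D)\to1 $$
is exact.
\end{lemma}

\begin{proof}
Set $X^\circ:=f^{-1}(Y\setminus D)$. The quotient of $\pi_1(X^\circ)$ by the image of $\pi_1(X'_y)$ is $\pi_1(Y\setminus D)$. Removing the exceptional set of $\mu$ from $X'$ does not change the fundamental group, since what remains is the complement in $X$ of a subset of codimension at least two. Hence the kernel of the surjection $\pi_1(X^\circ)\to\pi_1(X')$ is normally generated by the meridians of the components of $f^{-1}(D)$ that are not contracted by $\mu$. Each of these components dominates some $D_i$.

The meridian of any component dominating $D_i$ lies in the kernel. If the component has multiplicity $m$, this meridian maps to a conjugate of $\gamma_i^m$. The statement follows.
\end{proof}

\section{A K\"ahler reduction of the fundamental group}

On a K\"ahler manifold, pull-back along a surjective map is injective in cohomology because the fibres are detected by the K\"ahler class. In general the fibres may be homologically trivial. In degree two, condition \eqref{eq:A} is enough to prove injectivity.

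\begin{prop}\label{prop:injective}
Let $X$ be a compact complex manifold satisfying \eqref{eq:A}, and let $f\colon X\to Y$ be a surjective holomorphic map with connected fibres onto a compact K\"ahler manifold. Then $f^*\colon H^2(Y)\to H^2(X)$ is injective.
\end{prop}

\begin{proof}
Represent a real class in the kernel by a real form $\gamma=\gamma^{2,0}+\gamma^{1,1}+\gamma^{0,2}$ whose components are closed, and write $f^*\gamma=\de\theta$. Then $\del\theta^{1,0}=f^*\gamma^{2,0}$ and $\delbar\theta^{0,1}=f^*\gamma^{0,2}$ are closed, so $\del\delbar\theta=0$. By Lemma \ref{lemma:degree-one}, we get $f^*\gamma=\del\delbar(v-u)$ for some functions $u$ and $v$. Since $f$ is generically a submersion, $\gamma$ has type $(1,1)$. Taking real parts, we have $f^*\gamma=\sqrt{-1}\,\del\delbar w$ for a real function $w$.

The pull-back of $w$ to a resolution of any irreducible component of a fibre of $f$ is pluriharmonic, and hence constant. As the fibres are connected, $w=w_0\circ f$ for a continuous function $w_0$ on $Y$. Outside the analytic set of critical values, $w_0$ is smooth and $\sqrt{-1}\,\del\delbar w_0=\gamma$.

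Write locally $\gamma=\sqrt{-1}\,\del\delbar\psi$ with $\psi$ smooth. Then $w_0-\psi$ is continuous, and pluriharmonic outside a proper analytic subset. So it is pluriharmonic. Therefore $w_0$ is smooth and $\gamma$ is exact.
\end{proof}

We can now prove the reduction theorem. By Lemma \ref{lemma:degree-one}, its hypothesis holds if $\Delta^1(X)=\Delta^2(X)=0$.

\begin{thm}\label{thm:reduction}
Let $X$ be a compact complex manifold satisfying \eqref{eq:A}. Then there are a modification $X'\to X$, a holomorphic map $f\colon X'\to Y$ with connected fibres onto a compact K\"ahler manifold, and an orbifold divisor $\D$ on $Y$ with simple normal crossings, such that:
\begin{enumerate}
\item\label{item:red-1} $f$ induces a surjection $\pi_1(X)\to\pi_1(Y,\D)$ with finitely generated kernel;
\item\label{item:red-2} $f^*$ is bijective on $H^1$ and injective on $H^2$;
\item\label{item:red-3} the surjection $\pi_1(X)\to\pi_1(Y)$ induces an isomorphism of Malcev completions.
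\end{enumerate}
\end{thm}

\begin{proof}
Let $X\to Y_0\to A$ be the Stein factorization of the Albanese map. Since $Y_0$ is finite over a torus, it is bimeromorphic to a K\"ahler manifold. By the flattening theorem, \cite{hironaka}, and resolution of singularities, there is a modification $Y\to Y_0$, with $Y$ smooth and K\"ahler, with the following properties: the main component $X_1$ of $X\times_{Y_0}Y$ is equidimensional over $Y$, and it is smooth over the complement of a simple normal crossing divisor $D$.

Let $X'\to X_1$ be a resolution that is an isomorphism over the regular locus, and let $f\colon X'\to Y$ be the induced map. Its general fibre is connected and $Y$ is normal, so all its fibres are connected. A divisor of $X'$ whose image in $Y$ has codimension at least two is contracted in $X_1$, and hence in $X$. As $\pi_1(X')=\pi_1(X)$, Lemma \ref{lemma:sequence} gives \eqref{item:red-1}.

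On $H^1$, the map $f^*$ is injective because $f$ is surjective on fundamental groups. It is surjective because $X'\to A$ factors through $Y$. Since $X'$ satisfies \eqref{eq:A}, Proposition \ref{prop:injective} completes the proof of \eqref{item:red-2}.

Dually, $H_2(X';\Q)\to H_2(Y;\Q)$ is surjective, and so is $H_2(Y;\Q)\to H_2(\pi_1(Y);\Q)$. Thus $\pi_1(X)\to\pi_1(Y)$ is bijective on $H_1(\,\cdot\,;\Q)$ and surjective on $H_2(\,\cdot\,;\Q)$. By J. Stallings' theorem, \cite[Theorem 7.3]{stallings}, such a homomorphism induces isomorphisms on all the rational lower central quotients. This is \eqref{item:red-3}.
\end{proof}

\section{Finitely generated kernels}

In this section we only assume \eqref{eq:P}. We call a pair of spaces $(S,S')$ \emph{$1$-connected} if the inclusion is bijective on $\pi_0$ and surjective on $\pi_1$ for every base point in $S'$.

\begin{thm}\label{thm:fibring}
Let $X$ be a compact complex manifold satisfying \eqref{eq:P}, with $b_1(X)>0$.
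\begin{enumerate}
\item If $a(X)$ is a curve, then $\pi_1(X)$ surjects with finitely generated kernel onto $\pi_1(C,\D)$, for a compact curve $C$ of positive genus.
\item If $\dim_\C a(X)\geq2$, then $\pi_1(X)$ surjects with finitely generated kernel onto $\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
In the first case, apply Lemma \ref{lemma:sequence} to the Stein factorization $X\to C$ of $a$. The curve $C$ maps non-trivially to a torus, so it has positive genus.

Suppose that $\dim_\C a(X)\geq 2$. The torus $A$ has countably many subtori. So we can choose a holomorphic $1$-form $\alpha_A$ on $A$ that is non-zero on every subtorus of positive dimension. Set $\alpha:=a^*\alpha_A$, and let $\Sigma$ be the zero set of $\alpha$.

\step{The set $a(\Sigma)$ is finite} Let $S$ be an irreducible component of $\Sigma$. The subgroup generated by $a(S)-a(S)$ is a subtorus $B$. For $k$ large, it is the image of $S^{2k}$ under the map
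$$ (x_1,\dots,x_{2k})\;\mapsto\;\sum_j(-1)^j a(x_j)\;, $$
see \cite[\S10]{ueno}. The pull-back of $\alpha_A$ along this map vanishes. Hence $\alpha_A$ vanishes on $B$, so $B=0$ and $a(S)$ is a point.

Consequently, the connected components $\Sigma_i$ of $\Sigma$ have disjoint neighbourhoods $W_i$, each mapped by $a$ into a small coordinate ball. On $W_i$ we have $\alpha=\de g$, where $g$ is holomorphic and vanishes on $\Sigma_i$. By shrinking the $W_i$, we can also choose closed real $1$-forms $\sigma_1,\dots,\sigma_{b_1}$, pulled back from $A$, that vanish on every $W_i$ and whose classes form a basis of $H^1(X;\R)$.

\step{Every neighbourhood of $\Sigma_i$ meets $g^{-1}(0)\setminus\Sigma_i$} Otherwise $g^{-1}(0)$ coincides with the compact set $\Sigma_i$ near $\Sigma_i$. Then $g$ restricts to a proper map from a neighbourhood of $\Sigma_i$ to a disc. Its fibres are compact hypersurfaces, which $a$ sends into a coordinate ball. So $a$ is locally constant on them. Hence $a$ has rank at most one on an open set, contrary to the hypothesis.

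\step{The local structure near $\Sigma_i$} Let $\rho\geq0$ be a smooth function on $X$ with zero set $\Sigma$. By Sard's theorem, we can choose $\delta>0$ such that $\{\rho\leq\delta\}\subset\bigcup_iW_i$, and such that $\delta$ is a regular value both of $\rho$ and of its restriction to the manifold $g^{-1}(0)\setminus\Sigma$. Let $R\subset\C$ be the square $\{|\Re z|\leq\varepsilon,\ |\Im z|\leq\varepsilon\}$. For small $\varepsilon$, the map $(\rho,g)$ is a submersion along $\{\rho=\delta\}\cap g^{-1}(R)$.

Let $U_i$ be the connected component of $\{\rho\leq\delta\}\cap g^{-1}(R)$ that contains $\Sigma_i$. By Ehresmann's theorem, $g$ makes $U_i^*:=U_i\setminus g^{-1}(0)$ a fibre bundle over $R\setminus\{0\}$. Denote its fibre by $\Phi$. The pair $(U_i,U_i^*)$ is $1$-connected, since $g^{-1}(0)$ has real codimension two.

By the previous step, there is an interior point of $U_i$ where $g=0$ and $\de g\neq0$. A small meridian $\gamma$ of $g^{-1}(0)$ at this point is null-homotopic in $U_i$, and it maps to a generator of $\pi_1(R\setminus\{0\})$. The homotopy sequence of the bundle shows that $\Phi$ is connected, and that $\pi_1(U_i^*)$ is generated by $\pi_1(\Phi)$ and $\gamma$. Hence $\pi_1(\Phi)\to\pi_1(U_i)$ is surjective. The faces $U_i^\pm:=U_i\cap\{\Re g=\pm\varepsilon\}$ are products of $\Phi$ with an interval. So both pairs $(U_i,U_i^\pm)$ are $1$-connected.

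\step{Morse theory on a cyclic cover} For small $t_j\in\R$, the closed form $\omega:=\Re\alpha+\sum_jt_j\sigma_j$ has zero set $\Sigma$, and it equals $\de\Re g$ on each $W_i$. Choose the $t_j$ so that $[\omega]$ is rational and non-zero. Its periods give a surjection $\chi\colon\pi_1(X)\to\Z$. On the cover $\hat X$ associated to $\ker\chi$, we have $\omega=\de\varphi$ for a proper function $\varphi$ whose critical values form a discrete periodic set. Take $\varepsilon$ smaller than the distance between any two critical values.

Let $c$ be a critical value. The slab $S_c:=\varphi^{-1}[c-\varepsilon,c+\varepsilon]$ contains finitely many disjoint lifts of the sets $U_i$, on which $\varphi=c+\Re g$, and these lifts contain all its critical points. Outside their interiors, there is a vector field $\xi$ with $\de\varphi(\xi)=1$ that is tangent to their lateral faces $\{\rho=\delta\}$ and $\{\Im g=\pm\varepsilon\}$. Its flow shows that the rest of $S_c$ is a product with $[c-\varepsilon,c+\varepsilon]$.

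Hence $S_c$ deformation retracts onto the union of $\varphi^{-1}(c\pm\varepsilon)$ and the lifts of the $U_i$, attached along the faces $U_i^\pm$. By the previous step, both pairs $\left(S_c,\varphi^{-1}(c\pm\varepsilon)\right)$ are $1$-connected.

Crossing the critical values one at a time in both directions, we find that $\left(\hat X,\varphi^{-1}(t)\right)$ is $1$-connected for every regular value $t$. Thus $\ker\chi=\pi_1(\hat X)$ is a quotient of the fundamental group of the compact manifold $\varphi^{-1}(t)$, and so it is finitely generated.
\end{proof}

\section{Threefolds with equality in the Fr\"olicher inequality}

For a group $\Gamma$, let $\Tor\Gamma$ be the subgroup generated by the elements of finite order. For $\Gamma\subset\Isom(\HH^3)$, let $\Gamma^+$ be the orientation-preserving subgroup. We use M.~A. Armstrong's theorem, \cite{armstrong}: if a group acts properly on a simply connected manifold, then the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements with a fixed point.

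\subsection{Hyperbolic three-orbifolds}

A compact orientable three-manifold is called \emph{excellent} if it is Haken, irreducible, boundary-irreducible, anannular, atoroidal, and not a ball. We need two results of R. Myers, \cite[Theorem 1.1, Lemma 2.1]{myers}.
\begin{itemize}
\item A compact orientable three-manifold with no spheres in its boundary contains a knot with excellent exterior.
\item Suppose that excellent manifolds are glued along incompressible subsurfaces of their boundaries, each component of which has negative Euler characteristic, and that the complementary subsurfaces are incompressible. Then the result is excellent.
\end{itemize}
By W.~P. Thurston's theorem, \cite{thurston}, the interior of an excellent manifold bounded by tori has a complete hyperbolic metric of finite volume.

\begin{prop}\label{prop:lattice}
Let $K$ be a finite connected $2$-complex. There is a cocompact lattice $\Gamma\subset\Isom(\HH^3)$ containing an orientation-reversing element of finite order, such that
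$$ \Gamma/\Tor\Gamma\;\simeq\;\pi_1(K)\qquad\text{ and }\qquad b_1(\Gamma^+)\;=\;b_1(K)+b_2(K)\;. $$
\end{prop}

\begin{proof}
Up to homotopy equivalence, $K$ is the complex of a presentation with $n\geq2$ generators and $m\geq1$ relators.

\step{A three-manifold with an involution} Let $B$ be a handlebody of genus $n$. Represent the relators by disjoint embedded loops in its interior, and join these to $\del B$ by disjoint arcs. Let $B_1,\dots,B_m$ be regular neighbourhoods of the resulting graphs. Each $B_j$ is a solid torus meeting $\del B$ in a disc, and its frontier $S_j$ is a torus with one boundary circle $c_j$. Let $Q$ be the closure of $B\setminus\bigcup_jB_j$. Then $\del Q=S_0\cup S_1\cup\dots\cup S_m$, where $S_0\subset\del B$.

Let $\iota_0$ be the identity of $S_0$. For $j\geq1$, let $\iota_j$ be the hyperelliptic involution of $S_j$. It preserves the orientation, it rotates $c_j$ by half a turn, and its quotient is a disc. Define
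$$ T\;:=\;\left(Q\times\{0,1\}\right)\big/\left((x,0)\sim(\iota_jx,1)\text{ for }x\in S_j\right)\;,\qquad r(x,i)\;:=\;(x,1-i)\;. $$
Near the image of $c_j$, the space $T$ is the quotient of $\R^3$ by $(s,u,v)\mapsto(s+\pi,-u,-v)$. In this model, $Q\times\{0\}$ is $\{uv\geq0\}$ and $r(s,u,v)=(s,u,-v)$. So $T$ is a closed orientable three-manifold, and $r$ is an orientation-reversing involution that fixes $S_0$ pointwise.

The space $T/r$ is obtained from $Q$ by identifying $x$ with $\iota_jx$. In it, the images of $S_1,\dots,S_m$ are disjoint discs. Collapsing each disc to a point is a homotopy equivalence, and the result is $B$ with each $B_j$ collapsed to a point. Therefore $T/r$ is homotopy equivalent to $K$.

Hence the $r$-invariant part of $H^\bullet(T)$ is $H^\bullet(K)$. Since $r$ reverses the orientation, the anti-invariant part of $H^1(T)$ is dual to the invariant part of $H^2(T)$. Thus $b_1(T)=b_1(K)+b_2(K)$.

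\step{Hyperbolization} Choose a knot $\kappa\subset Q$ with excellent exterior $E$. Let $L\subset T$ be the $r$-invariant link formed by the two copies of $\kappa$ and the images of the $c_j$. The exterior of $L$ consists of two copies of $E$, glued along slightly shrunken copies of $S_0,\dots,S_m$. These surfaces have negative Euler characteristic, and the $c_j$ are essential in the incompressible surface $\del Q\subset\del E$. By the gluing result above, $T\setminus L$ is hyperbolic.

By the hyperbolic Dehn filling theorem, see \cite{dunbar-meyerhoff}, for $k$ large the orbifold $\mathcal O$ with underlying space $T$ and cone angle $2\pi/2^k$ along $L$ is hyperbolic. Let $\Gamma^+\subset\Isom^+(\HH^3)$ be its orbifold fundamental group. Then $H^\bullet(\Gamma^+)=H^\bullet(T)$.

Let $\Gamma$ be the group of all lifts of the identity and of $r$ to the universal cover $\tilde{\mathcal O}\simeq\R^3$. It contains $\Gamma^+$ with index two. By Mostow rigidity, the action of $\Gamma$ on $\Gamma^+$ by conjugation gives a homomorphism $\Gamma\to\Isom(\HH^3)$ extending the inclusion of $\Gamma^+$. The elements outside $\Gamma^+$ act on $H^3(\Gamma^+)$ by $-1$, so their images reverse the orientation. Hence $\Gamma$ embeds as a cocompact lattice, with orientation-preserving subgroup $\Gamma^+$.

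\step{Torsion} Every element of finite order of $\Gamma^+$, and hence of $\Gamma$, has order a power of $2$. By Smith theory, it has a fixed point in $\tilde{\mathcal O}$. Conversely, elements with a fixed point have finite order. By Armstrong's theorem, $\Gamma/\Tor\Gamma\simeq\pi_1(T/r)\simeq\pi_1(K)$. Finally, $r$ has fixed points, so one of its lifts has finite order.
\end{proof}

\subsection{Twistor spaces}

Let $(M,g)$ be a compact oriented conformally flat four-manifold. Its \emph{twistor space} $Z$ is a compact complex threefold, with a smooth fibration $\pi\colon Z\to M$ by rational curves on which $c_1(Z)$ has degree $4$. Orientation-preserving isometries of $M$ act on $Z$ holomorphically, \cite{ahs}. The \emph{Paneitz operator} on functions is
$$ P\;:=\;(\de^*\de)^2+\de^*\left(\tfrac23\,s\,g-2\Ric\right)\de\;, $$
where $s$ is the scalar curvature. We recall the following result, which holds for all anti-self-dual metrics.

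\begin{thm}[{\cite{eastwood-singer}}]\label{thm:es}
If the kernel of $P$ consists of the constants, then the Fr\"olicher spectral sequence of $Z$ degenerates at the first level.
\end{thm}

\begin{lemma}\label{lemma:paneitz}
Let $N$ be a closed oriented hyperbolic three-manifold, and let $M:=N\times\R/\Z$ with the product metric. Then $M$ is conformally flat, and the kernel of $P$ consists of the constants.
\end{lemma}

\begin{proof}
The product $\HH^3\times\R$ is locally conformal to $\R^4\setminus\R^2$. Let $t$ be the coordinate on $\R$. We have $s=-6$ and $\Ric=-2g_N$, so $\frac23sg-2\Ric=-4\de t^2$ and $P=(\de^*\de)^2+4\del_t^2$.

Let $\phi$ be an eigenfunction of the Laplacian of $N$, with eigenvalue $\lambda\geq0$. Then $\phi\,\mathrm e^{2\pi\sqrt{-1}kt}$ is an eigenfunction of $P$, with eigenvalue $(\lambda+4\pi^2k^2)^2-16\pi^2k^2$. This is positive unless $k=\lambda=0$.
\end{proof}

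\begin{thm}\label{thm:realization}
For every finite connected $2$-complex $K$, there is a compact complex threefold $X$ with $\pi_1(X)\simeq\pi_1(K)$ whose Fr\"olicher spectral sequence degenerates at the first level. If $b_1(K)=b_2(K)=0$, then $X$ satisfies the $\del\delbar$-Lemma.
\end{thm}

\begin{proof}
Take $\Gamma$ as in Proposition \ref{prop:lattice}, and let $\epsilon\colon\Gamma\to\{\pm1\}$ be its orientation character. The group $\Lambda:=\Gamma\ltimes_\epsilon\Z$ acts on $\HH^3\times\R$ by the orientation-preserving isometries
$$ (\gamma,k)\cdot(x,t)\;:=\;\left(\gamma x,\ \epsilon(\gamma)\,t+k\right)\;. $$
So it acts holomorphically, properly, and cocompactly on the twistor space $\tilde Z$ of $\HH^3\times\R$, which is simply connected. Let $X$ be a resolution of singularities of $\tilde Z/\Lambda$.

\step{The fundamental group} An element of $\Lambda$ has a fixed point in $\HH^3\times\R$ if and only if it has finite order. In that case it acts on a twistor fibre $\mathbb P^1$, so it has a fixed point in $\tilde Z$. Hence $\pi_1(\tilde Z/\Lambda)\simeq\Lambda/\Tor\Lambda$.

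If $\gamma_0\in\Gamma$ has finite order and reverses the orientation, then $(\gamma_0,k)$ has finite order for every $k$. So $\Z\subset\Tor\Lambda$, and $\Lambda/\Tor\Lambda\simeq\Gamma/\Tor\Gamma$. Resolving quotient singularities does not change the fundamental group, \cite[Theorem 7.8]{kollar}. Therefore $\pi_1(X)\simeq\pi_1(K)$.

\step{Degeneration} By Selberg's lemma, there is a torsion-free normal subgroup $\Gamma_0$ of finite index in $\Gamma$, contained in $\Gamma^+$. Set $N:=\HH^3/\Gamma_0$ and $M:=N\times\R/\Z$. The finite group $H:=\Gamma/\Gamma_0$ acts on $M$ and on its twistor space $Z$, and $Z/H=\tilde Z/\Lambda$. By Theorem \ref{thm:es} and Lemma \ref{lemma:paneitz}, the spectral sequence of $Z$ degenerates at the first level.

Let $\mu\colon Z'\to Z$ be a composition of blow-ups along points and smooth curves such that the meromorphic map $Z\dashrightarrow X$ lifts to a holomorphic map $f\colon Z'\to X$. By the blow-up formulae, \cite{ryy, stelzig}, each blow-up increases the two sides of the Fr\"olicher inequality by the same amount. So the spectral sequence of $Z'$ degenerates at the first level.

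The map $f$ is generically finite, and $f_*f^*$ is multiplication by its degree. Hence $f^*$ is injective on Dolbeault cohomology. By induction on the level, all the differentials in the spectral sequence of $X$ vanish.

\step{The $\del\delbar$-Lemma} Suppose that $b_1(K)=b_2(K)=0$, so that $b_1(\Gamma^+)=0$. By Poincar\'e duality, the $\Gamma^+/\Gamma_0$-invariant cohomology of $N$ is spanned by $1$ and $[\vol_N]$. The other elements of $H$ change the sign of both $[\vol_N]$ and $[\de t]$. So $H^\bullet(M)^H$ is spanned by $1$ and $[\vol_M]$. By the Leray-Hirsch theorem, $H^\bullet(Z)^H$ is spanned by
$$ 1\;,\qquad c_1(Z)\;,\qquad \pi^*[\vol_M]\;,\qquad c_1(Z)\smile\pi^*[\vol_M]\;. $$
These classes are pure, because $\pi^*[\vol_M]$ is a multiple of the class of a twistor fibre.

Next, $\ker\mu_*\subseteq H^\bullet(Z')$ is contained in the span of the pure classes. For a single blow-up, this kernel consists of classes pushed forward from the exceptional divisor, which is a projective surface. The general case follows by induction, since $\ker(\mu\circ b)_*=b^*\ker\mu_*\oplus\ker b_*$ for a further blow-up $b$.

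Let $x\in H^\bullet(X)$. The map $\mu_*f^*$ is induced by the graph of $Z\dashrightarrow X$, which is $H$-invariant. So $\mu_*f^*x\in H^\bullet(Z)^H$. Since $f^*x-\mu^*\mu_*f^*x\in\ker\mu_*$, the class $f^*x$ is a sum of pure classes. The same is then true of $f_*f^*x=(\deg f)\,x$. Lemma \ref{lemma:pure} completes the proof.
\end{proof}

\section{Applications}

\subsection{Residually nilpotent groups}

\begin{cor}
Let $X$ be a compact complex manifold satisfying \eqref{eq:A}, and suppose that $\pi_1(X)$ is residually torsion-free nilpotent. Then $\pi_1(X)$ is a K\"ahler group. If, moreover, $X$ is aspherical, then $X$ is bimeromorphic to a K\"ahler manifold.
\end{cor}

\begin{proof}
The group $\pi_1(X)$ injects into its Malcev completion. So the surjection $\pi_1(X)\to\pi_1(Y)$ of Theorem \ref{thm:reduction} is an isomorphism.

If $X$ is aspherical, the degree one map $X'\to X$ then factors through $Y$ up to homotopy. Hence $\dim Y=\dim X$. As $f$ has connected fibres, it is bimeromorphic.
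\end{proof}

\subsection{Ends and $\ell^2$-Betti numbers}

D. Gaboriau proved that a finitely generated group has $b_1^{(2)}=0$ if it contains an infinite finitely generated normal subgroup of infinite index, \cite[Th\'eor\`eme 6.8]{gaboriau}. On the other hand, groups with infinitely many ends have $b_1^{(2)}>0$, see \cite[Chapter 4]{abckt}.

\begin{cor}\label{cor:gromov}
Let $X$ be a compact complex manifold with $\Delta^2(X)=0$ and $b_1(X)>0$, and set $G:=\pi_1(X)$. If $b_1^{(2)}(G)>0$, then $G$ is an extension of a cocompact Fuchsian group by a finite group. In any case, $G$ has one end.
\end{cor}

\begin{proof}
By Lemma \ref{lemma:degree-one}, condition \eqref{eq:P} holds, and Theorem \ref{thm:fibring} applies. The quotient group that it provides is infinite. If $b_1^{(2)}(G)>0$, the kernel is therefore finite, and the quotient has positive first $\ell^2$-Betti number. This excludes $\Z$ and $\Z^2$, so the quotient is a cocompact Fuchsian group, and $G$ has one end.

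If $b_1^{(2)}(G)=0$, then $G$ has at most two ends. Since $b_1(G)\geq2$, it is neither finite nor virtually cyclic. So again it has one end.
\end{proof}

\begin{ex}
Let $n\geq1$. The group $\Z^{2n}*\Z/2\Z$ has the same rational cohomology ring and the same Malcev completion as the K\"ahler group $\Z^{2n}$. By Corollary \ref{cor:gromov}, every compact complex manifold with this fundamental group has $\Delta^2>0$. By Theorem \ref{thm:realization}, one such manifold has equality in the Fr\"olicher inequality.

On the other hand, $\Z/2\Z*\Z/3\Z$ has infinitely many ends and a $\Q$-acyclic presentation complex. So it is the fundamental group of a threefold satisfying the $\del\delbar$-Lemma.
\end{ex}

\subsection{Three-manifold groups}

\begin{thm}\label{thm:three}
Let $N$ be a closed orientable three-manifold. The following conditions are equivalent:
\begin{enumerate}
\item\label{item:t-1} $b_1(N)=0$;
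\item\label{item:t-2} $\pi_1(N)$ is the fundamental group of a compact complex threefold satisfying the $\del\delbar$-Lemma;
\item\label{item:t-3} $\pi_1(N)$ is the fundamental group of a compact complex manifold with $\Delta^1=\Delta^2=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\step{\eqref{item:t-1} $\Rightarrow$ \eqref{item:t-2} $\Rightarrow$ \eqref{item:t-3}} The complement of a ball in $N$ retracts onto a finite $\Q$-acyclic $2$-complex, and Theorem \ref{thm:realization} applies. The second implication is clear.

\step{\eqref{item:t-3} $\Rightarrow$ \eqref{item:t-1}} Take $f\colon X'\to Y$ as in Theorem \ref{thm:reduction}. The space $H^2(\pi_1(N))$ injects into both $H^2(N)$ and $H^2(X')$, and $H^2(Y)$ injects into $H^2(X')$. So we can identify $H^1(N)$ with $H^1(Y)$ in such a way that the two cup products on $\wedge^2H^1$ have the same kernel. We now argue as in \cite{dimca-suciu}.

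Suppose that $b_1(N)>0$, and note that this number is even. For $x\in H^1(N)\setminus\{0\}$, the skew form $(y,z)\mapsto\int_Nxyz$ on the odd-dimensional space $H^1(N)/\C x$ is degenerate. By Poincar\'e duality, $xy=0$ for some $y$ independent of $x$. By F. Catanese's isotropic subspace theorem, \cite{catanese}, the class $x$ is then pulled back along a holomorphic map from $Y$ onto a curve of genus at least two.

The subspaces of $H^1(Y)$ obtained by such pull-backs are defined over $\Q$, so there are countably many of them. Hence one of them is the whole of $H^1(Y)$. As $Y$ is K\"ahler, the top class of the corresponding curve has non-zero pull-back. It follows that, on $N$, we have $xy=\omega(x,y)\,e$ for a non-degenerate skew form $\omega$ and a non-zero class $e\in H^2(N)$.

Choose $x$ with $xe\neq0$, and $y$ with $\omega(x,y)\neq0$. Then $0=xxy=\omega(x,y)\,xe\neq0$, which is a contradiction.
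\end{proof}

\end{document}
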